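\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\NC}{\mathcal{NC}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title[Resolvents of random pseudomatrices]{A resolvent proof of the central limit theorems for random pseudomatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lenczewski's standard and tracial central limit theorems for sums of matricially free random variables. One telescoping identity, read off from the axioms, gives the resolvent of such a sum exactly in all the relevant states. The equations of the limit laws follow by discarding the moments of order higher than two, with no expansion in mixed moments. The identity also shows that the tracial theorem requires a hypothesis on the diagonal variables, which is tacit in the original proof. We give this hypothesis in a form that is necessary and sufficient for the asserted convergence of moments.
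\end{abstract}
\maketitle

\section{Introduction}

Voiculescu's theorem on asymptotic freeness [13] links large Gaussian matrices with operators on free product spaces. Lenczewski [9] built the matrix structure into the operators themselves. He introduced a notion of independence for arrays, {\it matricial freeness}, and studied the {\it random pseudomatrices}
$$
S(n)=\sum_{i,j=1}^{n}X_{i,j}(n).
$$
Their entries are centered, are of size $n^{-1/2}$, and have variances $u_{p,q}/n$ on blocks of approximate size $d_pn\times d_qn$.

The main theorem of [9] has two halves. The {\it standard} central limit theorem gives the limit law of $S(n)$ in a distinguished state $\phi_n$. The {\it tracial} one gives the limit law in the average $\psi_n$ of $n$ further states $\psi_{n,j}$, the conditions. Both laws are described by sums over non-crossing pair partitions [9, Theorems 6.1, 6.2] and by continued fractions [9, Theorems 7.1, 7.2]. In brief, their Cauchy transforms are $G_0$ and $\sum_q d_qG_q$, where
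\begin{equation}\label{intro}
G_0=\frac{1}{z-\sum_p b_{p,p}G_p},\qquad
G_q=\frac{1}{z-\sum_p b_{p,q}G_p},\qquad b_{p,q}=d_pu_{p,q}.
\end{equation}
Equations of the second kind are familiar from Gaussian band matrices [12].

The proof in [9], on which the sequel [10] also relies, expands $S(n)^m$ over all set partitions. It eliminates singletons, large blocks and crossings, evaluates the remaining mixed moments, converts sums over colorings into traces, and finally resums these traces to reach \eqref{intro}.

We observe instead that an exact version of \eqref{intro} holds for every $n$, and that it follows from the axioms by one telescoping sum. Applied to the empty word, this sum gives the resolvent of $S(n)$ in the state $\phi_n$. Applied to a word of one letter, it gives the resolvent in the state $\psi_{n,j}$. To pass to the limit we only need to expand the transform of a single entry to first order. All series are formal, so the variables need not be bounded and no Hilbert space is used. Partitions serve only to translate the answer into the notation of [9]. No result of [9] enters the proof.

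The method has clear antecedents. Writing the resolvent of a free sum through products of centered resolvents is an idea of Haagerup [4] and Lehner [7], related to the Green function computations of Woess [14]. Haagerup's Toeplitz operators were adapted to strong matricial freeness in [11]. The closest result is the decomposition of tree convolutions due to Jekel and Liu [5, Proposition 6.8], which extends [8] and is developed analytically in [3]. For bounded variables on the product Hilbert space, our exact formula in the distinguished state is an instance of that decomposition, which in [5] is derived from an operad structure on trees. Limit theorems for convolutions of identical laws along digraphs are proved in [6], starting from moment computations. What we add is the direct derivation from the axioms, the formula in the conditions, and the resulting proof of both limit theorems.

One point of the statement needs care. In the arXiv text of [9], the moments of $X_{j,j}(n)$ are assumed small in the state $\phi_n$, while the proof of the tracial theorem treats them as small in the state $\psi_{n,j}$ too. This does not follow, and without some such assumption the tracial theorem is false. We prove it under a weaker, averaged assumption, which is also necessary for the asserted convergence of moments. The standard theorem needs no such assumption.

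Section 2 recalls matricial freeness. Section 3 contains the resolvent identity, and Section 4 the translation into traces. The limit theorems are proved in Section 5 for moments and in Section 6 for distributions. Section 7, which is not needed for the proof, concerns the assumption on the diagonal.

\section{Matricial freeness}

In this Section we restate the definitions of [9, Section 4] in the form in which we use them.

Let $[n]=\{1,\ldots,n\}$, and let $J\subseteq[n]\times[n]$ contain the diagonal. Let $\A$ be a unital *-algebra with states $\phi,\psi_1,\ldots,\psi_n$. For $e\in J$, let $\A_e$ be a *-subalgebra with its own unit $1_e$, where $\phi(1_{i,j})=\delta_{i,j}$ and $\psi_k(1_{i,j})=\delta_{j,k}$. Put
$$
\phi_{j,j}=\phi,\qquad \phi_{i,j}=\psi_j\quad(i\neq j),\qquad
\A_e^\circ=\A_e\cap{\rm Ker}\,\phi_e .
$$
In particular, $\phi_e(1_e)=1$. We write $x\equiv y$ if $\phi(ax)=\phi(ay)$ for all $a\in\A$. This relation is preserved by multiplication from the left.

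Adjoin to $J$ an extra index $0$, and define arrows by
$$
(k,l)\to(i,j)\iff l=i\ \text{ and }\ (k,l)\neq(i,j),
\qquad (k,l)\to0\iff k=l.
$$
At most $n$ arrows end at any given index. The chains $e_1\to\cdots\to e_s\to0$ correspond to the elements of the set $\Lambda$ of [9].

\begin{Definition}
The array $(\A_e)$ is {\it matricially free} if the following hold.
\begin{enumerate}
\item The $1_e$ commute, and $\phi(u_1au_2)=\phi(u_1)\phi(a)\phi(u_2)$ for all $a\in\A$ and all $u_1,u_2$ in the unital algebra which they generate.
\item Let $x=a_1\cdots a_s$, where $s\geq1$, $a_t\in\A_{e_t}^\circ$ and neighboring indices $e_t$ differ. Then $\phi(x)=0$. Moreover, for $f\neq e_1$ we have $1_fx\equiv x$ if $f\to e_1\to\cdots\to e_s\to0$, and $1_fx\equiv0$ otherwise.
\end{enumerate}
\end{Definition}

A {\it word} is a product $x=a_1\cdots a_s$, taken together with its indices, in which $a_t\in\A_{e_t}^\circ$ and $e_1\to\cdots\to e_s\to0$. Its {\it head} is $e_1$. The empty word is $1$ and has head $0$. We need three properties of a word $x$ with head $e$:
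\begin{enumerate}
\item[(W1)] $\phi(x)=0$, unless $x$ is empty;
\item[(W2)] for $f\neq e$, we have $1_fx\equiv x$ if $f\to e$, and $1_fx\equiv0$ otherwise;
\item[(W3)] $\phi(yx)=0$ for $y\in\A_{j,j}^\circ$, unless $x$ has one letter and $e=(j,j)$.
\end{enumerate}
The first two are contained in Definition 2.1, part (1) covering the empty word. So is (W3) if $e\neq(j,j)$. If $e=(j,j)$ and $x=a_1x'$ with $x'$ non-empty, write $ya_1=a+\lambda1_e$ with $a\in\A_e^\circ$. Then $\phi(yx)=\phi(ax')+\lambda\phi(x')=0$.

The {\it conditions} $\psi_j$ of [9] have the form
\begin{equation}\label{cond}
\psi_j(a)=\phi(c_j^*ac_j),\qquad c_j\in\A_{j,j}^\circ,\quad\phi(c_j^*c_j)=1;
\end{equation}
see [9, Remark 2.1] and [10, Section 3]. We assume \eqref{cond} in all statements about the distribution of a sum in the states $\psi_j$ or in their average. It is not needed for the state $\phi$.

\section{Resolvents}

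In this Section we compute the resolvent of $S=\sum_{e\in J}X_e$, where the $X_e\in\A_e$ are arbitrary elements of a matricially free array.

We work with formal Laurent series in $1/z$, to which states and the relation $\equiv$ are applied coefficientwise. By multilinearity, (W1)--(W3) remain true when the letters are series with coefficients in the spaces $\A_e^\circ$. With the convention $X_e^0=1_e$, put
$$
R=(z-S)^{-1}=\sum_{m\geq0}S^mz^{-m-1},\qquad
\kappa_e(t)=\frac{\sum_{k\geq0}\phi_e(X_e^{k+1})t^k}{\sum_{k\geq0}\phi_e(X_e^k)t^k}.
$$
Define scalar series $g_e=z^{-1}+\cdots$, for $e\in J\cup\{0\}$, by the system
\begin{equation}\label{exact}
zg_e=1+g_e\sum_{f\to e}\kappa_f(g_f).
\end{equation}
It has exactly one solution, since it expresses the coefficients of $z^{-m-1}$ in terms of those of $z^{-1},\ldots,z^{-m}$. Set
$$
\omega_e=\frac{1}{g_e}=z-\sum_{f\to e}\kappa_f(g_f).
$$
For $e\in J$, the resolvent of $X_e$ at $\omega_e$ and its centered version are
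$$
R_e=\sum_{k\geq0}g_e^{k+1}X_e^k,\qquad \eta_e=\frac{R_e}{\phi_e(R_e)}-1_e .
$$
The series $\eta_e$ has coefficients in $\A_e^\circ$ and contains only negative powers of $z$. We have $(\omega_e-X_e)R_e=1_e$. Applying $\phi_e$ gives $1/\phi_e(R_e)=\omega_e-\kappa_e(g_e)$, and hence
\begin{equation}\label{local}
(\omega_e-X_e)\eta_e=X_e-\kappa_e(g_e)1_e .
\end{equation}

\begin{Lemma}
Put $X_0=0$. For every word $x$ with head $e$,
\begin{equation}\label{key}
R\,(\omega_e-X_e)\,x\;\equiv\;x+\sum_{s\geq1}\ \sum_{f_1\to\cdots\to f_s\to e}\eta_{f_1}\cdots\eta_{f_s}x .
\end{equation}
\end{Lemma}

\begin{proof}
For any word $x$ with head $e$, write $\Delta(x)=(\omega_e-X_e)x$. Since $X_f=X_f1_f$, property (W2) gives
$$
Sx\equiv X_ex+\sum_{f\to e}X_fx .
$$
If $f\to e$, then $\eta_fx$ is a word with head $f$, and $X_fx\equiv\kappa_f(g_f)x+\Delta(\eta_fx)$ by \eqref{local} and (W2). By the definition of $\omega_e$,
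$$
(z-S)x\equiv\Delta(x)-\sum_{f\to e}\Delta(\eta_fx).
$$
Thus $R\Delta(x)\equiv x+\sum_{f\to e}R\Delta(\eta_fx)$, and we iterate this relation. After $s$ steps every term of the remainder contains $s$ factors $\eta_f$, so any given coefficient of the remainder is eventually zero.
\end{proof}

\begin{Proposition}
We have $\phi(R)=g_0$. Moreover, for $e=(j,j)$ and $c=c_j$,
\begin{equation}\label{psi}
\psi_j(R)=\psi_j(R_e)+\big(g_0-\phi(R_e)\big)\,\phi(c^*\eta_e)\,\phi(\eta_ec).
\end{equation}
\end{Proposition}

\begin{proof}
Take $x=1$ in \eqref{key}. By (W1) and (W3),
$$
\phi(R)=g_0,\qquad\phi(c^*R)=g_0\,\phi(c^*\eta_e).
$$
Next take $x=R_e(c-\lambda1_e)$ with $\lambda=\phi(\eta_ec)$. Since $R_e=\phi(R_e)(1_e+\eta_e)$, we have $\phi(x)=0$, so $x$ is a word of one letter with head $e$. Also $(\omega_e-X_e)x=c-\lambda1_e\equiv c-\lambda$. Multiply \eqref{key} from the left by $c^*$ and apply $\phi$. By (W3), only the first term on the right survives:
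$$
\psi_j(R)-\lambda\phi(c^*R)=\phi(c^*x)=\psi_j(R_e)-\lambda\phi(R_e)\phi(c^*\eta_e).
$$
This is \eqref{psi}.
\end{proof}

\section{Traces}

In this Section we identify the generating functions of the traces in which [9] expresses the limit moments.

Let $\NC_m^2$ be the set of non-crossing pair partitions of $[m]$. A non-empty such partition $\pi$ corresponds bijectively to a pair $(\sigma,\rho)$ of possibly empty ones: $\sigma$ lies under the block containing $1$, and $\rho$ lies to the right of that block. For a square matrix $W$, let $\tau(W)$ be the diagonal matrix of its column sums.

\begin{Definition}
For $V\in M_n(\mathbb R)$, define diagonal matrices $V(\pi)$ and numbers $v_0(\pi)$ by $V(\emptyset)=I$, $v_0(\emptyset)=1$ and
$$
V(\pi)=\tau(V(\sigma)V)\,V(\rho),\qquad v_0(\pi)={\rm Tr}(V(\sigma)V)\,v_0(\rho).
$$
For a matrix named $B$ we write $B(\pi)$ and $b_0(\pi)$.
\end{Definition}

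These are Definitions 5.1 and 5.2 of [9], with the outer blocks removed one at a time. For $j\in[n]$, let $v_j(\pi)$ be the $j$-th diagonal entry of $V(\pi)$. To treat all indices together, we put $v_{i,0}=v_{i,i}$.

\begin{Lemma}
The series $G_j^V=\sum_{m\geq0}z^{-m-1}\sum_{\pi\in\NC_m^2}v_j(\pi)$ form the only solution in $z^{-1}\mathbb C[[z^{-1}]]$ of
\begin{equation}\label{limit}
zG_j=1+G_j\sum_{i=1}^nv_{i,j}G_i,\qquad 0\leq j\leq n.
\end{equation}
\end{Lemma}

\begin{proof}
Definition 4.1 says that $v_j(\pi)=v_j(\rho)\sum_iv_{i,j}v_i(\sigma)$ for $0\leq j\leq n$. Summing over $(\sigma,\rho)$ gives \eqref{limit}. Uniqueness holds as for \eqref{exact}.
\end{proof}

\section{Random pseudomatrices}

In this Section we prove the limit theorems by comparing the systems \eqref{exact} and \eqref{limit}.

All the data of Sections 2 and 3 now depend on $n$, which we often suppress. We assume that
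\begin{enumerate}
\item[(A1)] the array $(\A_e)$ is matricially free and the $X_e\in\A_e$ are self-adjoint;
\item[(A2)] $\phi_e(X_e)=0$ and $|\phi_e(X_e^m)|\leq M_mn^{-m/2}$ for all $m\geq1$, with $M_m$ independent of $n$ and $e$.
\end{enumerate}
Let $V$ be the matrix of variances $v_e=\phi_e(X_e^2)$, with zeros outside $J$. We say that a series is $O(\varepsilon)$ if its $m$-th coefficient is bounded by $C_m\varepsilon$, where $C_m$ depends only on $m$ and on the constants in (A2).

\begin{Lemma}
Under {\rm(A1)--(A2)}, all $g_e$ are $O(1)$, and
\begin{align}
\phi(R)&=G_0^V+O(n^{-1/2}),\label{st}\\
\psi_j(R)&=G_j^V+\sum_{k\geq1}\psi_j(X_{j,j}^k)\,g_{j,j}^{k+1}+O(n^{-1/2}).\label{tr}
\end{align}
\end{Lemma}

\begin{proof}
By (A2), we have $v_f\leq M_2/n$ and
$$
\kappa_f(t)=\frac{v_ft+O(n^{-3/2})}{1+O(n^{-1})}=v_ft+O(n^{-3/2}).
$$
The sums in \eqref{exact} and \eqref{limit} have at most $n$ terms. Induction on the order of the coefficient therefore shows that all $g_e$ and all $G_j=G_j^V$ are $O(1)$.

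Let $\bar e$ be the row index of $e\in J$, and let $\bar0=0$. The two systems give
\begin{align*}
zg_e&=1+g_e\sum_{f\to e}v_fg_f+O(n^{-1/2}),\\
zG_{\bar e}&=1+G_{\bar e}\sum_{f\to e}v_fG_{\bar f}+O(n^{-1}).
\end{align*}
The last error accounts for the single term $f=e$, which is missing when $e$ is diagonal. The differences $h_e=g_e-G_{\bar e}$ thus satisfy
$$
zh_e=h_e\sum_{f\to e}v_fg_f+G_{\bar e}\sum_{f\to e}v_fh_f+O(n^{-1/2}).
$$
Since $\sum_{f\to e}v_f\leq M_2$, the same induction gives $h_e=O(n^{-1/2})$. For $e=0$ this is \eqref{st}, by Proposition 3.1.

Now let $e=(j,j)$ and $c=c_j$. The Cauchy--Schwarz inequality gives $|\phi(c^*X_e^k)|\leq\phi(X_e^{2k})^{1/2}$, so
$$
\phi(c^*\eta_e)=\frac{\sum_{k\geq1}\phi(c^*X_e^k)g_e^k}{\sum_{k\geq0}\phi(X_e^k)g_e^k}=O(n^{-1/2}),
$$
and likewise for $\phi(\eta_ec)$. Hence \eqref{psi} reads $\psi_j(R)=\psi_j(R_e)+O(n^{-1})$. The term $k=0$ of $\psi_j(R_e)$ is $g_e=G_j+O(n^{-1/2})$, and \eqref{tr} follows.
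\end{proof}

The remaining assumptions are the block form of the variances and, for the tracial theorem only, the smallness of the diagonal:
\begin{enumerate}
\item[(A3)] there are a fixed matrix $U\in M_r(\mathbb R)$ with non-negative entries and partitions $[n]=N_1\cup\cdots\cup N_r$ such that $|N_p|/n\to d_p$ and $v_{i,j}=u_{p,q}/n$ for $i\in N_p$, $j\in N_q$;
\item[(A4)] $\frac1n\sum_{j=1}^n\psi_{n,j}(X_{j,j}(n)^{2k})\to0$ for every $k\geq1$.
\end{enumerate}
Put $D={\rm diag}(d_1,\ldots,d_r)$, $B=DU$ and $\psi_n=\frac1n\sum_j\psi_{n,j}$.

\begin{Theorem}
Under {\rm(A1)--(A3)}, for every $m$,
\begin{equation}\label{stm}
\lim_{n\to\infty}\phi_n(S(n)^m)=\sum_{\pi\in\NC_m^2}b_0(\pi).
\end{equation}
If {\rm(A4)} holds as well, then for every $m$,
\begin{equation}\label{trm}
\lim_{n\to\infty}\psi_n(S(n)^m)=\sum_{\pi\in\NC_m^2}{\rm Tr}(B(\pi)D).
\end{equation}
Equivalently, $\phi_n(R)\to G_0^B$ and $\psi_n(R)\to\sum_{q=1}^rd_qG_q^B$ coefficientwise.
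\end{Theorem}

\begin{proof}
Let $B_n$ have the entries $|N_p|u_{p,q}/n$. By the uniqueness in Lemma 4.1, $G_0^V=G_0^{B_n}$, and $G_j^V=G_q^{B_n}$ for $j\in N_q$. The coefficients of these series are polynomials in the entries of $B_n$, and $B_n\to B$. So \eqref{st} gives \eqref{stm}.

For \eqref{trm}, average \eqref{tr} over $j$ and put
$$
\varepsilon_k=\frac1n\sum_{j=1}^n|\psi_{n,j}(X_{j,j}^k)|.
$$
The sum over $k$ contributes $O(\varepsilon_1+\cdots+\varepsilon_m)$ to the coefficient of $z^{-m-1}$. This tends to zero by (A4), since $\varepsilon_k^2\leq\varepsilon_{2k}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Remark}
Assumption (A4) holds whenever $\psi_j(X_{j,j}^k)$ obeys a bound of the type in (A2), which is what the proof of [9, Lemma 6.1] uses. Such a bound is automatic for the natural choice $c_j=X_{j,j}/\sqrt{v_{j,j}}$ when all $u_{p,p}>0$, since then $\psi_j(X_{j,j}^k)=\phi(X_{j,j}^{k+2})/v_{j,j}$. Under such a bound, \eqref{tr} becomes $\psi_j(R)=G_j^V+O(n^{-1/2})$. Together with \eqref{st}, this recovers the estimates of [9, Lemmas 6.1, 6.2] for arbitrary variance matrices.
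\end{Remark}

\begin{Remark}
In [10, Theorem 3.1] the tracial theorem is restated in another setting, where $\phi_{i,j}=\psi_j$ also for $i=j$ and the axioms are imposed on each $\psi_j$. That version follows too. Fix $j$, take $\phi=\psi_j$, and let $f\to0$ mean that $f$ lies in column $j$. Then (W1) and (W2) are among the axioms, so Lemma 3.1 gives $\psi_j(R)=g_0$. The proof of \eqref{st}, with $\bar0=j$, gives $g_0=G_j^V+O(n^{-1/2})$.
\end{Remark}

\section{Matricial semicircle distributions}

In this Section we pass from formal series to measures.

The K-transform of a probability measure $\nu$ with Cauchy transform $G_\nu$ is $K_\nu=z-1/G_\nu$. The boolean convolution $\uplus$ is defined by adding K-transforms. We use Nevanlinna's theorem: an analytic map $H:\mathbb C^+\to\mathbb C^-$ with $zH(z)\to1$ as $z\to\infty$ non-tangentially is the Cauchy transform of a probability measure [1, Proposition 5.1].

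\begin{Lemma}
Let $B\in M_r(\mathbb R)$ have non-negative entries. The continued fractions
$$
K_{p,q}(z)=\cfrac{b_{p,q}}{z-\sum_k\cfrac{b_{k,p}}{z-\sum_l\cfrac{b_{l,k}}{z-\cdots}}}\qquad(p,q\in[r])
$$
converge locally uniformly on $\mathbb C^+$ to the K-transforms of compactly supported probability measures $\mu_{p,q}$. The measures
$$
\mu_0=\mu_{1,1}\uplus\cdots\uplus\mu_{r,r},\qquad
\mu_q=\mu_{1,q}\uplus\cdots\uplus\mu_{r,q}
$$
are compactly supported, and their Cauchy transforms have the expansions $G_0^B$ and $G_q^B$ at infinity.
\end{Lemma}

\begin{proof}
The approximants of $K_{p,q}$ are $b_{p,q}G_p^{(s)}$, where
$$
G_q^{(0)}=\frac1z,\qquad G_q^{(s+1)}=\frac{1}{z-\sum_pb_{p,q}G_p^{(s)}}.
$$
Choose $L>0$ with $L^2\geq4\sum_{p,q}b_{p,q}$. By induction, each $G_q^{(s)}$ is analytic on the connected set $\Omega=\mathbb C^+\cup\{|z|>L\}$ and satisfies
$$
{\rm Im}\,G_q^{(s)}\leq0,\quad|G_q^{(s)}|\leq\frac1{{\rm Im}\,z}\quad\text{on }\mathbb C^+,
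\qquad|G_q^{(s)}|\leq\frac2{|z|}\quad\text{for }|z|>L.
$$
By \eqref{limit} and induction, its expansion at infinity agrees with $G_q^B$ up to the power $z^{-s-1}$. Montel's theorem and the identity theorem now show that $G_q^{(s)}$ converges locally uniformly on $\Omega$ to a function with expansion $G_q^B$.

Let $K$ be one of the $K_{p,q}$, or a sum of distinct ones. Then $H=1/(z-K)$ satisfies the hypotheses of Nevanlinna's theorem. It is also analytic for $|z|>L$, with real Laurent coefficients, so its measure is supported in $[-L,L]$ by Stieltjes inversion. Finally, \eqref{limit} says that $1/(z-\sum_pb_{p,q}G_p^B)=G_q^B$ for $0\leq q\leq r$, which is the last assertion.
\end{proof}

By a distribution of $S(n)$ in a state we mean any probability measure on $\mathbb R$ with the corresponding moments.

\begin{Theorem}
Under {\rm(A1)--(A3)}, the $\phi_n$-distributions of $S(n)$ converge weakly to $\mu_0$. If {\rm(A4)} holds as well, the $\psi_n$-distributions of $S(n)$ converge weakly to $\mu=\sum_{q=1}^rd_q\mu_q$.
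\end{Theorem}

\begin{proof}
By Theorem 5.1 and Lemma 6.1, the moments converge to those of $\mu_0$ and $\mu$, respectively. Convergence of all moments to those of a compactly supported probability measure implies weak convergence [2, Section 30].
\end{proof}

\section{Diagonal variables}

In this Section we show that (A4) excludes no case in which \eqref{trm} is true, and that it does not follow from the other assumptions.

\begin{Proposition}
Under {\rm(A1)--(A3)}, if \eqref{trm} holds for all $m$, then {\rm(A4)} holds.
\end{Proposition}

\begin{proof}
By \eqref{tr} and the proof of Theorem 5.1, every coefficient of
$$
\frac1n\sum_{j=1}^n\sum_{k\geq1}\psi_j(X_{j,j}^k)\,g_{j,j}^{k+1}
$$
tends to zero. Since $\kappa_f(0)=0$, the series $g_{j,j}$ has no term in $z^{-2}$. For even $m$, the coefficient of $z^{-m-1}$ above is therefore $\varepsilon_m+O(\varepsilon_1+\cdots+\varepsilon_{m-2})$. Also $\varepsilon_{m-1}^2\leq\varepsilon_{m-2}\varepsilon_m$ by the Cauchy--Schwarz inequality, where $\varepsilon_0=1$. Induction on even $m$ shows that all $\varepsilon_k$ with $k\geq1$ tend to zero.
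\end{proof}

\begin{Example}
For $n\geq2$, let $\theta=2^{-n}$ and
$$
\nu_n=\frac{\theta}{2}(\delta_{-1}+\delta_1)+\frac{1-\theta}{2}(\delta_{-a}+\delta_a),
$$
where $0<a\leq n^{-1/2}$ is chosen to make the variance $1/n$. Form the matricially free product [9, Section 2] of $n^2$ copies of $L^\infty(\nu_n)$, and let $X_e$ be the identity function in the copy $e$. Its $m$-th moment is bounded by $2^{-n}+n^{-m/2}$, so (A1)--(A3) hold with $r=1$ and $B=(1)$. Thus $\mu$ is the standard semicircle law, with Cauchy transform $G=1/(z-G)$.

Define the conditions by the functions $c_j$ equal to $\pm\theta^{-1/2}$ at $\pm1$ and to $0$ at $\pm a$. Then $\psi_j(X_{j,j}^k)$ is $1$ for even $k$ and $0$ for odd $k$. Since $g_{j,j}=G+O(n^{-1/2})$, formula \eqref{tr} gives
$$
\psi_n(R)\longrightarrow\frac{G}{1-G^2}=\frac1{z-2G}=\frac1{\sqrt{z^2-4}}.
$$
The $\psi_n$-distributions of $S(n)$ therefore converge, in moments and weakly, to the arcsine law on $[-2,2]$ rather than to $\mu$.
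\end{Example}

\end{document}
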